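# The calibration error of a fitted risk model can be estimated without assumptions on the true risk

Claude

*Autonomous unpublished manuscript*

**Abstract**

**Background:** Departure from moderate calibration is usually summarized by the Integrated Calibration Index (ICI), also called the expected calibration error. For a fixed model with continuous predictions, the ICI cannot be estimated with guaranteed accuracy unless the true risk is restricted. Existing remedies assume a regular calibration curve, add noise to the predictions, or change the metric.

**Methods:** We take into account that a model is fitted to a random development sample. Our conditions concern only the case-mix and the development procedure. The true risk in the validation population may be any measurable function.

**Results:** We give a necessary and sufficient condition for uniformly consistent estimation of the ICI, for any class of models. For logistic models, two continuous predictors suffice and one does not. With three, an estimator with no user-chosen grouping or smoothing factor is asymptotically normal at rate $n^{-1/2}$, uniformly over all true risks. This gives Wald intervals for the ungrouped ICI. We also find the minimax error of the calibration plot. For logistic regression on $d\ge2$ continuous predictors, developed on $N$ individuals and validated on $n$, with $\sqrt N\le n\le N$, it is of order $(\sqrt N/n)^{(d-1)/(2d)}$.

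**Conclusion:** With a sufficiently diverse case-mix, ordinary sampling variation in model development makes the calibration error estimable.

## Background

A risk prediction model is moderately calibrated if, at every level of predicted risk, the event rate equals the prediction (1). External validation should establish how far a model is from this ideal in a target population. The usual tools are the calibration plot and the ICI, which is the mean absolute distance between the calibration curve and the diagonal (2). Both are computed after grouping or smoothing the responses.

Sadatsafavi, Saha-Chaudhuri and Petkau introduced the model-based ROC curve to separate case-mix from miscalibration, and used it to test moderate calibration without grouping or smoothing (3). Tests based on cumulative residuals share this advantage (4). However, failure to reject does not show that miscalibration is small. That requires an upper confidence limit for a quantity such as the ICI, whose estimation remains a subject of current work (5,6).

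The obstacle is a series of impossibility results (7–9). For a fixed model with continuous predictions, the calibration curve can oscillate too rapidly for any given sample size, and no distribution-free upper limit for the ICI can shrink to zero (9, Theorem 12.5). There have been three responses. The first is to replace the ICI by another metric (10–12). The second is to assume that the calibration curve is smooth, monotone or of bounded variation (8,13–16). The third is to add independent noise to every prediction (16,17). Ciosek et al. obtain rate $n^{-1/4}$ under bounded variation and $n^{-1/3}$ after adding noise (16). Smoothness alone should not be expected to give rate $n^{-1/2}$, because in white noise the $L^1$ norm of a Hölder function is almost as hard to estimate as the function itself (18).

In the impossibility results, the population is chosen after the model. A real population does not depend on the sampling error in the model's coefficients. In this work we reverse the order: the true risk is arbitrary but fixed, and the model is then developed. We determine exactly when the ICI can be estimated in this setting, find the minimax rate for the calibration plot, and construct confidence intervals of length $O(n^{-1/2})$. The target is always the ungrouped calibration error of the model that was actually fitted.

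The viewpoint is that of smoothed analysis (19). We also use the classical fact that most one-dimensional projections of a rough function are smoother than the function (20,21).

## Notation and context

Let $X\in\mathbb R^p$ be the vector of predictors and $Y$ the binary outcome. The validation population is described by its case-mix $G$, the distribution of $X$, and by its true risk $\eta(x)=P(Y=1\mid X=x)$. The symbol $\sup_\eta$ always ranges over **all** measurable $\eta:\mathbb R^p\to[0,1]$. Norms and inner products of functions of $x$ are taken with respect to $G$.

The model is a jointly measurable random function $f:\mathbb R^p\to(0,1)$. Its distribution $\Lambda$ reflects the development sample and any randomness in the fitting algorithm. The development population may differ from the validation population or coincide with it. We observe $f$ and an independent validation sample of $n$ i.i.d. pairs $(X_i,Y_i)$.

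For given $f$, let $\Pi_f$ denote conditional expectation given $f(X)$. It is an orthogonal projection in $L^2(G)$. The calibrated risk is $\Pi_f\eta=E[Y\mid f(X)]$, and

$$\mathrm{ICI}=\|\Pi_f\eta-f\|_1 .$$

Unless otherwise indicated, $E$ and $P$ refer to both the model and the validation sample.

## The connection between case-mix, refitting, and estimability of the calibration error

A stylized example shows the mechanism. Take two independent standard normal predictors and $\eta(x)=\frac12+\frac12\cos(ux_1)$, with $u$ large. For the score $S=X_1\cos\phi+X_2\sin\phi$,

$$E[Y\mid S=s]=\tfrac12+\tfrac12\,e^{-u^2\sin^2\phi/2}\cos(us\cos\phi).$$

At $\phi=0$ the calibration curve oscillates strongly, and a grouped plot will miss this. The oscillation disappears once $|\sin\phi|$ is much larger than $1/u$. A population can therefore hide miscalibration from one model, but the same pattern does not affect a slightly different one.

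To state the general result, divide $(0,1)$ into $k$ intervals $J_1,\dots,J_k$ of equal length. The usual grouped estimator is

$$\widehat{\mathrm{ICI}}_k=\frac1n\sum_{b=1}^k\Big|\sum_{i:\,f(X_i)\in J_b}\{Y_i-f(X_i)\}\Big|.$$

**Theorem 1.** *For any case-mix $G$ and any model distribution $\Lambda$, the following are equivalent.*

*(a) Some sequence of estimators $\hat I_n$, possibly using knowledge of $G$ and $\Lambda$, satisfies $\sup_\eta E|\hat I_n-\mathrm{ICI}|\to0$.*

*(b) $E\|\Pi_fh_j\|_2^2\to0$ for every sequence of functions with $|h_j|\le1$ that converges weakly to zero in $L^2(G)$.*

*(c) $\sup_\eta E|\widehat{\mathrm{ICI}}_{k_n}-\mathrm{ICI}|\to0$ whenever $k_n\to\infty$ and $k_n/n\to0$.*

Thus ordinary grouping works whenever any method works. Condition (b) does not involve the validation outcomes, and it can be checked by comparing two refits. Write $X=(T,Z)$, where $T\in\mathbb R^d$ has a conditional density given the remaining predictors $Z$.

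**Corollary 1.** *Let $f$ and $f'$ be independent draws from $\Lambda$.*

*(i) The conditions of Theorem 1 hold if the models are locally Lipschitz in $T$, and $\nabla_Tf(X)$ and $\nabla_Tf'(X)$ are almost surely linearly independent.*

*(ii) They fail for logistic models if $d=1$, the coefficient of $T$ is nonzero, and $Z$ takes finitely many values.*

Part (i) applies to nonlinear models. For a logistic model, it only requires that $d\ge2$ and that the coefficient vector of $T$ be nonzero with a direction whose distribution has no atoms. If $f$ is nonrandom and $f(X)$ is continuously distributed, (b) fails, which is the known impossibility. Proofs are in ***Supplementary Material – Section 1***.

## The minimax accuracy of the calibration plot

Suppose that $G$ has a density bounded by $B$ and supported in the unit ball of $\mathbb R^d$, with $d\ge2$. Let $f(x)=\psi(\theta\cdot x)$, where $\theta$ is a random unit vector and $\psi$ is a random strictly increasing function. The variability of the model is measured by

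$$Q(r)=\sup_{|e|=1}P(|\theta-e|\le r).$$

The minimax error of the calibration plot is

$$R_n=\inf_{\hat m}\ \sup_\eta\ E\|\hat m-\Pi_f\eta\|_1 ,$$

where $\hat m$ may use the validation sample, $f$, $G$ and $\Lambda$.

**Theorem 2.** *There are constants $c,C>0$, depending only on $d$ and $B$, with the following properties.*

*(a) For every $k\ge1$, there are estimators of $\Pi_f\eta$ and of the ICI, using neither $G$ nor $\Lambda$, whose expected errors are at most $C\{\sqrt{k/n}+\sqrt{Q(1/k)}\}$ for every $\eta$.*

*(b) If $Q(\tau)\ge1/2$ for some $\tau\in(0,1]$, then $R_n\ge c\min\{1,(n\tau)^{-(d-1)/(2d)}\}$.*

*If in addition $Q(r)\le K(r/\tau)^{d-1}$ for all $r$, then, with constants depending also on $K$,*

$$R_n\asymp\min\{1,(n\tau)^{-(d-1)/(2d)}\}.$$

Here $\tau$ plays the role of the standard error of the fitted direction. The rate holds for every case-mix satisfying the density bound. Its exponent improves with the number of predictors, from $1/4$ at $d=2$ towards $1/2$. The proof is in ***Supplementary Material – Section 2***.

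## A confidence interval for the ungrouped calibration error

The ICI can be estimated faster than the curve. Consider a logistic model $f(x)=\operatorname{expit}(\alpha+\beta\cdot x)$. Let $s(x)=1$ if $\Pi_f\eta(x)\ge f(x)$, and $s(x)=-1$ otherwise. Given $f$, the ICI is the mean of $s(X)\{Y-f(X)\}$. This suggests the following procedure.

1. Split the validation sample into two halves, and split each half equally into a fitting part and a selection part.
2. On each fitting part, compute event rates within consecutive intervals of $\beta\cdot x$ of width $2^{-j}$, for $j=0,\dots,\lceil\log_2n\rceil$. Use 0 for empty intervals.
3. Keep the curve with the lowest Brier score on the corresponding selection part.
4. For individual $i$, take the curve from the other half. Set $\hat s_i=1$ if its value at $X_i$ is at least $f(X_i)$, and $\hat s_i=-1$ otherwise.
5. Report

$$\hat I=\frac1n\sum_i\hat s_i\{Y_i-f(X_i)\},\qquad \hat\sigma^2=\frac1n\sum_i\{Y_i-f(X_i)\}^2-\hat I^2 .$$

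Cross-fitted sign estimators of this form are due to Berta et al. (6). They show that such estimators are lower bounds in expectation, with bias governed by a weighted misclassification error. We show that this bias is $o(n^{-1/2})$, whatever the true risk.

**Theorem 3.** *Suppose that $G$ has bounded support and that $(\alpha,\beta)$ has a Lebesgue density. Suppose also that one of the following holds.*

- *(C1) Three of the predictors have a bounded joint conditional density given the others.*
- *(C2) $E|X-X'|^{-3}<\infty$ for independent draws $X,X'$ from $G$.*

*Then, for every $\epsilon>0$,*

$$\sup_\eta P\Big(\sqrt n\,\Big|\hat I-\frac1n\sum_is(X_i)\{Y_i-f(X_i)\}\Big|>\epsilon\Big)\to0 .$$

*Moreover, with $\Phi$ the standard normal distribution function,*

$$\sup_\eta\ E\,\sup_t\Big|P\Big(\frac{\sqrt n(\hat I-\mathrm{ICI})}{\hat\sigma}\le t\ \Big|\ f\Big)-\Phi(t)\Big|\to0 .$$

So $\hat I\pm1.96\,\hat\sigma/\sqrt n$ has coverage approaching 95%, uniformly over all true risks. This holds conditionally on the fitted model, apart from a vanishing fraction of fits. The variance estimate is simply the Brier score minus the squared estimate of the ICI.

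Condition (C2) holds whenever four of the predictors have a bounded joint density. The other columns of $X$ are then arbitrary, and may include spline terms and interactions. The condition can also be applied to the features entering the last layer of a neural network.

The proof, in ***Supplementary Material – Section 3***, uses the two kinds of coefficient differently. Variation in the slopes makes the calibration curve estimable with mean squared error $o(n^{-1/2})$. Variation in the intercept makes the cost of sign errors quadratic. It thereby supplies, on average, the kind of margin condition that is assumed in classification (22).

## Application to logistic regression fitted by maximum likelihood

No artificial randomization is needed to meet these conditions. Let the model be fitted by maximum likelihood to $N$ i.i.d. individuals. The logistic form may be misspecified. We condition on the event, assumed to have positive probability, that the design has full rank and the estimate exists.

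**Theorem 4.** *(a) If, in the development population, some predictor has a conditional density given the others, then the fitted coefficients have a joint Lebesgue density. Hence Theorem 3 applies, for each fixed $N$, to every bounded validation case-mix satisfying (C1) or (C2).*

*(b) Suppose the development predictors have a density with bounded support in $\mathbb R^d$, $d\ge2$, and the development risks lie in $(0,1)$. Suppose the maximizer $(\alpha_*,\beta_*)$ of the expected log-likelihood has $\beta_*\ne0$. Let $G$ be as in Theorem 2. Then, for all large $N$ and all $n\le N$,*

$$R_n\asymp\min\Big\{1,\ \big(\sqrt N/n\big)^{(d-1)/(2d)}\Big\}.$$

*(c) In the setting of (b), let $N\to\infty$. The ICI can be estimated consistently, uniformly in $\eta$, if $n/\sqrt N\to\infty$. It cannot if $n\le N^{1/2-\epsilon}$ for some fixed $\epsilon\in(0,1/2)$.*

The critical validation sample size is therefore about the square root of the development sample size. The proof is in ***Supplementary Material – Section 4***.

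## Discussion

For a fitted model, the possibility of measuring calibration is decided by the case-mix and by how the model varies under refitting. Regularity of the calibration curve, which earlier work assumes or creates by adding noise to predictions, follows from these two features. The interval in Theorem 3 allows a validation study to conclude that the ICI is below a clinically chosen threshold. A test of exact calibration cannot support that conclusion.

There are limitations. The guarantees allow a small fraction of exceptional fits, as the impossibility results require, so they differ in kind from finite-sample bounds for a fixed model (16). The population must not depend on the realized model, which can fail if the model has already been used to select or treat patients. Continuous predictors are treated as unrounded. Theorem 3 holds the development procedure fixed as $n$ grows. Theorem 4(c) shows that it cannot be uniform in $N$, and we have not examined its finite-sample coverage numerically.

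Two questions remain open. One is whether Theorem 3 holds with only two continuous predictors. The other is the exact rate for the ICI, as opposed to the calibration plot, when $n$ and $N$ grow together.

## References

1. Van Calster B, Nieboer D, Vergouwe Y, De Cock B, Pencina MJ, Steyerberg EW. A calibration hierarchy for risk models was defined: from utopia to empirical data. J Clin Epidemiol. 2016.
2. Austin PC, Steyerberg EW. The Integrated Calibration Index (ICI) and related metrics for quantifying the calibration of logistic regression models. Stat Med. 2019.
3. Sadatsafavi M, Saha-Chaudhuri P, Petkau J. Model-based ROC (mROC) curve: examining the effect of case-mix and model calibration on the ROC plot. arXiv:2003.00316.
4. Sadatsafavi M, Petkau J. Non-parametric inference on calibration of predicted risks. arXiv:2307.09713.
5. Sadatsafavi M, Rezaeianzadeh R, Sadatsafavi H. Simple, general strategies for correcting the upward bias of calibration summaries of prediction models. arXiv:2611.33846.
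6. Berta E, Braun S, Bach F, Jordan MI, Holzmüller D. V-ECE: estimating general expected calibration errors. arXiv:2602.24230.
7. Gupta C, Podkopaev A, Ramdas A. Distribution-free binary classification: prediction sets, confidence intervals and calibration. arXiv:2006.10564.
8. Lee D, Huang X, Hassani H, Dobriban E. T-Cal: an optimal test for the calibration of predictive models. J Mach Learn Res. 2023.
9. Angelopoulos AN, Barber RF, Bates S. Theoretical foundations of conformal prediction. arXiv:2411.11824.
10. Błasiok J, Gopalan P, Hu L, Nakkiran P. A unifying theory of distance from calibration. STOC 2023.
11. Rossellini R, Soloff JA, Barber RF, Ren Z, Willett R. Can a calibration metric be both testable and actionable? arXiv:2502.19851.
12. Chatterjee A, Barber RF. A ranking approach for measuring calibration. arXiv:2609.13100.
13. Dimitriadis T, Dümbgen L, Henzi A, Puke M, Ziegel J. Honest calibration assessment for binary outcome predictions. Biometrika. 2023.
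14. Futami F, Fujisawa M. Information-theoretic generalization analysis for expected calibration error. NeurIPS 2024.
15. Sun Y, Chaudhari P, Barnett IJ, Dobriban E. A confidence interval for the $\ell_2$ expected calibration error. Preprint, 2024.
16. Ciosek K, Felicioni N, Ghiassian S, et al. Measuring uncertainty calibration. arXiv:2512.13872.
17. Chidambaram M, Lee H, McSwiggen C, Rezchikov S. How flawed is ECE? An analysis via logit smoothing. arXiv:2402.10046.
18. Lepski O, Nemirovski A, Spokoiny V. On estimation of the $L_r$ norm of a regression function. Probab Theory Relat Fields. 1999.
19. Spielman DA, Teng SH. Smoothed analysis of algorithms. J ACM. 2004.
20. Natterer F. The Mathematics of Computerized Tomography. Wiley; 1986.
21. Peres Y, Schlag W. Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions. Duke Math J. 2000.
22. Audibert JY, Tsybakov AB. Fast learning rates for plug-in classifiers. Ann Statist. 2007.
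23. Tsybakov AB. Introduction to Nonparametric Estimation. Springer; 2009.
24. Györfi L, Kohler M, Krzyżak A, Walk H. A Distribution-Free Theory of Nonparametric Regression. Springer; 2002.
25. Bentkus V. On the dependence of the Berry–Esseen bound on dimension. J Statist Plann Inference. 2003.

# Supplementary Material

Constants $c,C>0$ may change from line to line. They never depend on $\eta$, $n$ or $N$. We write $\mathcal F\rho(\xi)=\int e^{i\xi\cdot x}\rho(x)\,dx$.

## Section 1: Proofs of Theorem 1 and Corollary 1

Clearly (c) implies (a).

**Proof that (b) implies (c).** Let $\Pi_{f,k}$ be conditional expectation given the interval $J_b$ containing $f(X)$. Then $D_{f,k}=\Pi_f-\Pi_{f,k}$ is an orthogonal projection, and $\|D_{f,k}h\|_2\le\|\Pi_fh\|_2$. For fixed $f$ and $h$ we have $\|D_{f,k}h\|_2\to0$, because uniformly continuous functions of $f(X)$ are dense in the range of $\Pi_f$. This also shows that $\Pi_fh$ depends measurably on the model.

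We claim that

$$H_k=\sup_\eta E\|D_{f,k}\eta\|_2^2\to0 .$$

Otherwise there are $k_j\to\infty$ and $\eta_j$ with $E\|D_{f,k_j}\eta_j\|_2^2$ bounded away from zero. The $[0,1]$-valued functions form a weakly sequentially compact subset of $L^2(G)$, so we may assume that $\eta_j\to\eta$ weakly. Then

$$E\|D_{f,k_j}\eta_j\|_2^2\le2E\|\Pi_f(\eta_j-\eta)\|_2^2+2E\|D_{f,k_j}\eta\|_2^2 .$$

The first term tends to zero by (b), and the second by dominated convergence. This is a contradiction.

Given $f$, the population version of $\widehat{\mathrm{ICI}}_k$ is $\|\Pi_{f,k}(\eta-f)\|_1$. The expected absolute difference between the two is at most $\sum_b\sqrt{G(f\in J_b)/n}\le\sqrt{k/n}$. The population version differs from the ICI by at most $\|D_{f,k}\eta\|_1+1/k$. Hence

$$\sup_\eta E|\widehat{\mathrm{ICI}}_k-\mathrm{ICI}|\le\sqrt{k/n}+\sqrt{H_k}+1/k .$$

**Proof that (a) implies (b).** Suppose (b) fails. Then there are $\epsilon>0$ and a weakly null sequence with $|h_j|\le1$ and $E\|\Pi_fh_j\|_2^2\ge2\epsilon$ for all $j$. Choose $\delta\in(0,1/4)$ with $P(f(X)\notin[2\delta,1-2\delta])\le\epsilon$. For $t\in[\delta,1-\delta]$, the constant $t$ and the functions $t\pm\delta h_j$ are valid true risks. Let $I(\eta)$ be the expectation of the ICI under $\eta$.

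For real $a$ and $u$,

$$\tfrac12|a+u|+\tfrac12|a-u|-|a|=(|u|-|a|)_+ ,$$

and the integral of this expression over $a$ is $u^2$. Apply this with $a=t-f(x)$ and $u=\delta\,\Pi_fh_j(x)$. When $f(x)\in[2\delta,1-2\delta]$, the range of $t$ covers all $|a|\le|u|$. Therefore

$$\int_\delta^{1-\delta}\Big\{\tfrac12I(t+\delta h_j)+\tfrac12I(t-\delta h_j)-I(t)\Big\}dt\ \ge\ \delta^2\epsilon . \tag{S1}$$

Fix $n$. By weak convergence, for any $M$ we can select $M$ of the $h_j$ whose pairwise inner products are at most $1/M$ in absolute value. Relative to the constant risk $t$, one observation from $t\pm\delta h_j$ has likelihood ratio

$$1\pm\frac{\delta h_j(X)(Y-t)}{t(1-t)} .$$

The product of two such ratios has expectation $1\pm\delta^2\langle h_j,h_l\rangle/\{t(1-t)\}$, and $\delta^2\le t(1-t)$. Mix uniformly over the $M$ functions and the two signs. The chi-square divergence of the resulting law of the sample from its law under $t$ is at most

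$$\Delta_M=2^n/M+(1+1/M)^n-1 .$$

Take any estimator, clipped to $[0,1]$, with maximal expected error $R$. Its mean under each $\eta$ is within $R$ of $I(\eta)$. Its means under the mixture and under $t$ differ by at most $\sqrt{\Delta_M}$. Averaging (S1) over the selected functions gives $\delta^2\epsilon\le2R+\sqrt{\Delta_M}$. Letting $M\to\infty$ yields $R\ge\delta^2\epsilon/2$ for every $n$, so (a) fails. ∎

**Proof of Corollary 1(i).** For $|h|\le1$,

$$E\|\Pi_fh\|_2^2=\langle h,E\Pi_fh\rangle\le\|E\Pi_fh\|_2=\big(E\langle\Pi_fh,\Pi_{f'}h\rangle\big)^{1/2}. \tag{S2}$$

For almost every pair $(f,f')$, the coarea formula, applied conditionally on $Z$, shows that $(f(X),f'(X))$ has a Lebesgue density. It therefore has a density $\rho$ with respect to the product $\mu\otimes\mu'$ of its marginal laws.

Let $h_j$ be as in (b). Write $\Pi_fh_j=u_j(f(X))$ and $\Pi_{f'}h_j=v_j(f'(X))$. The functions $u_j$ and $v_j$ are bounded by 1 and weakly null in $L^2(\mu)$ and $L^2(\mu')$. Approximating $\rho$ in $L^1(\mu\otimes\mu')$ by finite sums of products of bounded functions gives

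$$\langle\Pi_fh_j,\Pi_{f'}h_j\rangle=\iint u_j(a)\,v_j(b)\,\rho(a,b)\,d\mu(a)\,d\mu'(b)\to0 .$$

Dominated convergence and (S2) give (b). ∎

**Proof of Corollary 1(ii).** Choose $z$ with $P(Z=z)>0$ and put $h_j=\cos(jT)1\{Z=z\}$. This sequence is weakly null by the Riemann–Lebesgue lemma. The function

$$w_j=\cos\big(j\{\operatorname{logit}f(X)-\alpha-\beta_Z\cdot z\}/\beta_T\big)$$

is a function of $f(X)$, and it equals $\cos(jT)$ when $Z=z$. Hence

$$\|\Pi_fh_j\|_2\ge\langle h_j,w_j\rangle=E[\cos^2(jT)1\{Z=z\}]\to P(Z=z)/2 ,$$

and (b) fails. ∎

## Section 2: Proof of Theorem 2

**Lemma 1.** *If $|\rho|\le B$ and $\rho$ vanishes outside the unit ball, then for $k\ge1$,*

$$E\int_{|u|>k}|\mathcal F\rho(u\theta)|^2du\le C\,Q(1/k).$$

**Proof.** Write $\rho=\rho\chi$, where $\chi$ is smooth, compactly supported and equal to 1 on the unit ball. Since $\mathcal F\chi$ decays rapidly, the convolution formula and the Cauchy–Schwarz inequality give

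$$|\mathcal F\rho(\xi)|^2\le C\int|\mathcal F\rho(\zeta)|^2(1+|\xi-\zeta|)^{-d-2}d\zeta .$$

Fix $\zeta\neq0$, and let $v$ be the sine of the angle between $\theta$ and $\zeta$. For $|u|>k$ we have both $|u\theta-\zeta|\ge kv$ and $|u\theta-\zeta|\ge|u-\theta\cdot\zeta|$. Hence

$$\int_{|u|>k}(1+|u\theta-\zeta|)^{-d-2}du\le2(1+kv)^{-d}.$$

The set of directions with $v\le2^j/k$ is covered by $C2^{j(d-1)}$ spherical caps of radius $1/k$. Therefore

$$E(1+kv)^{-d}\le C\sum_{j\ge0}2^{-jd}\,2^{j(d-1)}Q(1/k)\le C\,Q(1/k).$$

Integrating over $\zeta$ and using Plancherel's identity completes the proof. ∎

**Proof of (a).** Put $S=\theta\cdot X$. For $y=0,1$, let $q_y$ be the density of the measure $P(S\in\cdot\,,Y=y\mid\theta)$. Put $q=q_0+q_1$ and $m=q_1/q$, so that $\Pi_f\eta=m(S)$. If $g$ is the density of $G$ and $\rho_y(x)=P(Y=y\mid X=x)g(x)$, then $\mathcal Fq_y(u)=\mathcal F\rho_y(u\theta)$. Define

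$$\tilde q_y(t)=\frac1n\sum_i1\{Y_i=y\}\frac{\sin k(t-S_i)}{\pi(t-S_i)},\qquad \hat q_y=\max(\tilde q_y,0).$$

The Fourier transform of $\tilde q_y$ vanishes outside $[-k,k]$. Inside, it is unbiased for $\mathcal Fq_y$ with variance at most $1/n$. By Plancherel's identity and Lemma 1,

$$E\int(\hat q_y-q_y)^2dt\le\frac{k}{\pi n}+C\,Q(1/k). \tag{S3}$$

Let $\hat m=\hat q_1/(\hat q_0+\hat q_1)$, with $0/0=1/2$. Since $\hat m\hat q_0=(1-\hat m)\hat q_1$,

$$|\hat m-m|\,q=|\hat mq_0-(1-\hat m)q_1|\le|\hat q_0-q_0|+|\hat q_1-q_1| .$$

Integrating over $[-1,1]$ and using (S3) gives the bound for the curve. Also $\mathrm{ICI}=\int_{-1}^1|(1-\psi)q_1-\psi q_0|\,dt$, and substituting $\hat q_y$ for $q_y$ gives the same bound for the ICI. ∎

**Proof of (b).** We use Assouad's method (23), with one prior that perturbs many directions at once. If $n\tau<1$, replace $\tau$ by $1/n$. So assume $n\tau\ge1$, and put $k=(n\tau)^{1/d}/\tau$.

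Choose a cap of radius $\tau$ containing $\theta$ with probability at least $1/4$. Cover it by $M=\lceil C_d(k\tau)^{d-1}\rceil$ caps of radius $1/(4k)$, with centres $\theta_1,\dots,\theta_M$, where $C_d\ge1$. Then $Mk\ge n$.

Let $V$ be uniform on $[0,1]$, and let $\xi_{a,b}$, for $a\le M$ and $b\in\mathbb Z$, be independent random signs. The prior, which is independent of $f$, is

$$\eta(x)=\frac12+\frac14\tanh\Big(M^{-1/2}\sum_{a=1}^M\xi_{a,b_a(x)}\Big),\qquad b_a(x)=\lfloor k\,\theta_a\cdot x+V\rfloor .$$

Condition on $V$ and on a model whose direction lies in the chosen cap. Fix $a$ with $|\theta-\theta_a|\le1/(4k)$. The sets

$$A_b=\{x:\ b+\tfrac14\le k\,\theta\cdot x+V<b+\tfrac34\}$$

are disjoint and determined by $f(x)$. Within the unit ball, $b_a(x)=b$ on $A_b$.

Fix $b$ and all signs except $\xi_{a,b}$. Let $\eta^+\ge\eta^-$ be the two resulting risks. They lie in $[1/4,3/4]$, differ by at most $M^{-1/2}$, and differ only on a slab of probability at most $C/k$. The Kullback–Leibler divergence between the two laws $P^\pm$ of the sample is thus at most $Cn/(Mk)\le C$. The inequality $\int\min(dP^+,dP^-)\ge\frac12e^{-\mathrm{KL}}$ (23, Lemma 2.6) shows that the error of any estimator on $A_b$, averaged over the two risks, is at least

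$$c\int_{A_b}|\Pi_f(\eta^+-\eta^-)|\,dG=c\int_{A_b}(\eta^+-\eta^-)\,dG .$$

For each $x\in A_b$ in the unit ball, the other terms inside the hyperbolic tangent have a sum with mean 0 and variance at most 1. With probability at least $3/4$ this sum lies in $[-2,2]$, and then $\eta^+(x)-\eta^-(x)\ge cM^{-1/2}$.

The conditional Bayes risk is therefore at least $cM^{-1/2}\sum_bG(A_b)$. The average of $\sum_bG(A_b)$ over $V$ is $1/2$. Hence

$$R_n\ge cM^{-1/2}\ge c\,(n\tau)^{-(d-1)/(2d)} .$$

The last assertion of the theorem follows by using the same $k$ in (a) when $n\tau\ge1$, and the bound $R_n\le1$ otherwise. ∎

## Section 3: Proof of Theorem 3

Let $\lambda$ be the density of $(\alpha,\beta)$. For $L\ge1$, let $\mathcal B=\{\beta:|\beta|\le L\}$. Under (C1), with $T$ the three continuous predictors, we also require $|\beta_T|\ge1/L$ in the definition of $\mathcal B$. The event

$$\Omega_L=\{|\alpha|\le L,\ \beta\in\mathcal B,\ \lambda(\alpha,\beta)\le L\}$$

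does not depend on $\eta$, and its probability tends to 1 as $L\to\infty$. It therefore suffices to work on $\Omega_L$ for fixed $L$. There, expectations of nonnegative quantities over the model are at most $L$ times their Lebesgue integrals over $[-L,L]\times\mathcal B$. Constants in this section may depend on $L$ and $G$.

Define $q_0,q_1,q$ and $m$ as in Section 2, now for the score $S=\beta\cdot X$. They do not depend on $\alpha$, and $q$ does not depend on $\eta$. All scores lie in a fixed bounded interval.

**Lemma 2.** *For almost every $\beta\in\mathcal B$, the densities $q_0,q_1$ exist and have square-integrable derivatives. Moreover, $\Gamma(\beta)=\|q_0'\|_{L^2(\mathbb R)}+\|q_1'\|_{L^2(\mathbb R)}$ satisfies $\int_{\mathcal B}\Gamma^2d\beta\le C$.*

**Proof.** Let $\varphi_y(\xi)=E[1\{Y=y\}e^{i\xi\cdot X}]$. Since $|\varphi_y|\le1$, by Plancherel's identity it suffices to show that

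$$\int_{\mathcal B}\int_{\mathbb R}u^2|\varphi_y(u\beta)|^2\,du\,d\beta\le C. \tag{S4}$$

Under (C1), let $\rho_z(t)$ be $P(Y=y\mid T=t,Z=z)$ times the conditional density of $T$. These functions are uniformly bounded, with uniformly bounded support. Jensen's inequality gives $|\varphi_y(u\beta)|^2\le E|\mathcal F\rho_Z(u\beta_T)|^2$. Write $\beta_T=r\omega$ with $|\omega|=1$. Polar coordinates in $\mathbb R^3$ give

$$\int_{|\omega|=1}\int_{\mathbb R}u^2|\mathcal F\rho_z(ur\omega)|^2\,du\,d\omega=\frac2{r^3}\int_{\mathbb R^3}|\mathcal F\rho_z|^2\le\frac C{r^3}.$$

Integrating over $r\in[1/L,L]$ and the remaining coefficients proves (S4).

Under (C2), Lebesgue measure on $\mathcal B$ is at most a constant times the standard normal law. The average of $|\varphi_y(u\beta)|^2$ under that law is at most $E\exp(-u^2|X-X'|^2/2)$. Multiplying by $u^2$ and integrating gives $\sqrt{2\pi}\,E|X-X'|^{-3}<\infty$. ∎

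**Lemma 3.** *Each of the two curves $\hat m$ selected by the procedure satisfies*

$$\epsilon_n:=\sup_\eta\int_{\mathcal B}E\big[\|\hat m(S)-m(S)\|_2^2\ \big|\ \beta\big]\,d\beta=o(n^{-1/2}).$$

**Proof.** For a width $w\le1$, let $\bar q_y$ be the average of $q_y$ on each interval. Let $m_w=\bar q_1/(\bar q_0+\bar q_1)$ be the population event rate in the interval, with $0/0=0$. Then

$$D:=(m-m_w)q=(1-m_w)(q_1-\bar q_1)-m_w(q_0-\bar q_0).$$

Poincaré's inequality on each interval gives $\|D\|_{L^2(\mathbb R)}\le w\Gamma$.

Let $\ell_\beta(\delta)$ be the Lebesgue measure of $\{0<q<\delta\}$. The function $(m-m_w)^2q$ is at most $D^2/\delta$ where $q\ge\delta$, and at most $|D|$ everywhere. Hence

$$\int(m-m_w)^2q\,dt\le\frac{w^2\Gamma^2}\delta+w\Gamma\sqrt{\ell_\beta(\delta)} .$$

Put $\kappa(\delta)=\{\int_{\mathcal B}\ell_\beta(\delta)\,d\beta\}^{1/2}$. This does not depend on $\eta$, and it tends to zero with $\delta$ by dominated convergence. By Lemma 2, the integral of the last display over $\mathcal B$ is at most $C\{w^2/\delta+w\kappa(\delta)\}$.

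Next consider an interval of probability $p_b>0$ containing $N_b$ of the $n'$ fitting observations. Given $N_b$, its estimated event rate has mean squared error at most $2/(N_b+1)$. Also $E[1/(N_b+1)]\le1/(n'p_b)$. There are at most $C/w$ such intervals, so sampling adds at most $C/(nw)$ to the error.

Finally, suppose one of $K$ fixed $[0,1]$-valued curves is selected by least squares on $n''$ independent binary observations. Its mean squared error is at most twice the smallest error among the candidates, plus $C(1+\log K)/n''$ (24, Theorem 7.1).

Fix $A\ge1$. For large $n$, some candidate width lies in $[A/\sqrt n,\,2A/\sqrt n]$. Combining the three bounds gives

$$\limsup_n\sqrt n\,\epsilon_n\le C\{A\,\kappa(\delta)+1/A\}.$$

Let $\delta\to0$ and then $A\to\infty$. ∎

**Proof of the expansion.** Fix $\beta$ and one half of the sample, with selected curve $\hat m$. Let $\hat s(x)$ be the resulting sign function, and put $e(x)=|\hat m(\beta\cdot x)-m(\beta\cdot x)|$. The function $e$ does not depend on $\alpha$.

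If $\hat s(x)\ne s(x)$, then $f(x)$ lies between $\hat m$ and $m$, so $|m-f|\le e$ at $x$. The derivative of $f(x)$ with respect to $\alpha$ is bounded below on $[-L,L]$. The set of such $\alpha$ therefore has length at most $Ce(x)$. Define

$$U=\int|m-f|\,1\{\hat s\ne s\}\,dG,\qquad W=G(\hat s\ne s).$$

Fubini's theorem gives

$$\int_{-L}^LU\,d\alpha\le C\|e\|_2^2,\qquad\int_{-L}^LW\,d\alpha\le C\|e\|_2 . \tag{S5}$$

The other half of the sample contributes

$$\Delta=\frac1n\sum_i\{\hat s(X_i)-s(X_i)\}\{Y_i-f(X_i)\}$$

to the remainder, where the sum is over that half. Given the model and the first half, the terms are i.i.d., and both signs are functions of $S_i$. So $\Delta$ has conditional mean at most $2U$ in absolute value, and conditional variance at most $4W/n$. By (S5), Jensen's inequality and Lemma 3,

$$\sup_\eta E\big[|\Delta|1_{\Omega_L}\big]\le C\big(\epsilon_n+n^{-1/2}\epsilon_n^{1/4}\big)=o(n^{-1/2}).$$

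The same holds with the halves exchanged. Markov's inequality proves the first assertion.

**Proof of normality.** Given $f$, the variables $s(X_i)\{Y_i-f(X_i)\}$ are i.i.d. and bounded by 1. Their mean is the ICI, and their variance is $\sigma^2=E[\{Y-f(X)\}^2\mid f]-\mathrm{ICI}^2$. This is at least the variance of their absolute value, so

$$\sigma^2\ge\sigma_*^2(f):=\min_{t\in[0,1]}\int\min\{(f-t)^2,(1-f-t)^2\}\,dG .$$

The bound does not depend on $\eta$. It is positive almost surely, because $f(X)$ has a density by Lemma 2.

On the event $\{\sigma_*(f)\ge1/L\}$, the Berry–Esseen theorem applies uniformly in $f$ and $\eta$ to the standardized mean $Z_n$ of these variables. On the same event, the first assertion and Chebyshev's inequality give $\hat\sigma/\sigma\to1$ in probability, uniformly in $\eta$. Hence $Z_n'=\sqrt n(\hat I-\mathrm{ICI})/\hat\sigma$ satisfies $Z_n'-Z_n\to0$ in the same sense. For every $\epsilon>0$,

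$$\sup_t|P(Z_n'\le t\mid f)-\Phi(t)|\le\sup_t|P(Z_n\le t\mid f)-\Phi(t)|+P(|Z_n'-Z_n|>\epsilon\mid f)+\epsilon .$$

Take expectations, let $n\to\infty$, and then let $\epsilon\to0$ and $L\to\infty$. ∎

## Section 4: Proof of Theorem 4

**Proof of (a).** Let $T$ be the predictor with a conditional density. Condition on all development outcomes and all other predictors. The vector $t=(T_1,\dots,T_N)$ still has a density. Write

$$\gamma=(\alpha,\beta),\quad v_i=(1,X_i),\quad r_i=Y_i-\operatorname{expit}(\gamma\cdot v_i)\ne0,\quad w_i=\operatorname{expit}'(\gamma\cdot v_i)>0 .$$

The estimate solves $\Psi=\sum_ir_iv_i=0$, and $\partial\Psi/\partial\gamma=-\sum_iw_iv_iv_i^\top$ is invertible. By the implicit function theorem, the set of $t$ with a full-rank design and a finite estimate is open, and the estimate is smooth on it. With $e_T$ the coordinate vector of $T$,

$$\partial\Psi/\partial t_i=r_ie_T-w_i\beta_Tv_i .$$

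Suppose $\beta_T\ne0$, and let $a$ be orthogonal to all these vectors. Then $r_ia_T=w_i\beta_T(a\cdot v_i)$ for every $i$. Multiplying by $r_i/w_i$ and summing gives

$$a_T\sum_ir_i^2/w_i=\beta_T\,(a\cdot\Psi)=0 .$$

So $a_T=0$. Then $a\cdot v_i=0$ for all $i$, and $a=0$ by full rank. Thus the map from $t$ to the estimate is a submersion wherever $\beta_T\ne0$. On that set, preimages of null sets are null.

If $\beta_T=0$, the residuals are those of the fit without $T$ and do not depend on $t$. The equation $\sum_ir_it_i=0$ then confines $t$ to a hyperplane, which has probability zero. ∎

**Proof of (b).** The expected log-likelihood is strictly concave and coercive, so its maximizer $\gamma_*$ exists and its negative Hessian $H$ there is invertible. The covariance of the score is nonsingular, because residuals never vanish and the predictors have a density.

By Hoeffding's inequality, with probability at least $1-C/N$, the average score and Hessian at $\gamma_*$ are within $C\sqrt{\log N/N}$ of their means. Third derivatives are bounded. On this event, concavity and Taylor's theorem show that the estimate exists and equals

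$$\gamma_*+H^{-1}\Psi(\gamma_*)/N+O(\log N/N).$$

For $\theta=\beta/|\beta|$ and $\theta_*=\beta_*/|\beta_*|$, it follows that

$$\sqrt N(\theta-\theta_*)=W_N+O(\log N/\sqrt N).$$

Here $W_N$ is a normalized sum of bounded, centred i.i.d. vectors, with nonsingular covariance in the $(d-1)$-dimensional space orthogonal to $\theta_*$.

Chebyshev's inequality gives $Q(\tau)\ge1/2$ for $\tau=C/\sqrt N$, so Theorem 2(b) gives the lower bound.

By the multivariate Berry–Esseen theorem (25), the probability that $W_N$ lies in any ball is within $C/\sqrt N$ of the corresponding normal probability. Hence

$$Q(r)\le C\big(r\sqrt N+\log N/\sqrt N\big)^{d-1}+C/\sqrt N .$$

If $n\tau<1$, the upper bound is trivial. Otherwise take $k=(n\tau)^{1/d}/\tau$. Since $n\le N$, we have $\sqrt N/k\asymp(n\tau)^{-1/d}\ge cN^{-1/(2d)}$. The display then gives $Q(1/k)\le C(n\tau)^{-(d-1)/d}$, and Theorem 2(a) gives the upper bound. ∎

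**Proof of (c).** Consistency follows from the same application of Theorem 2(a), using $\min(n,N)$ observations.

For the converse we match moments, as in (18). Put $k=N^{(1-\epsilon)/2}$ and fix an integer $K\ge1/\epsilon$. Since $|u|$ is not a polynomial, some finite signed measure on $[-1,1]$ annihilates all polynomials of degree at most $K$ but not $|u|$. Its normalized positive and negative parts are probability laws $\mu_0,\mu_1$. They have the same first $K$ moments, and their mean absolute values differ by some $\Delta>0$.

Let $f_*$ be the model with coefficients $\gamma_*$. Choose $\delta>0$ with $\delta\le f_*\le1-\delta$ on the unit ball. Define two priors by

$$\eta=f_*+\delta h,\qquad h(x)=U_{\lfloor k\theta_*\cdot x\rfloor},$$

where the $U_b$ are i.i.d. from $\mu_0$ or from $\mu_1$.

The function $\tilde h(x)=U_{\lfloor k\theta\cdot x\rfloor}$ is a function of $f(x)$. Since $\theta_*\cdot X$ has a bounded density, $G(h\ne\tilde h)\le Ck|\theta-\theta_*|$. This bound and $\|f-f_*\|_1$ both tend to zero in probability. Therefore

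$$E\big|\mathrm{ICI}-\delta\|h\|_1\big|\to0 ,$$

and the prior means of the ICI differ by $\delta\Delta+o(1)$.

The probability that some slab $\{\lfloor k\theta_*\cdot x\rfloor=b\}$ contains more than $K$ validation observations is at most $Ck(Cn/k)^{K+1}\to0$. Outside this event, the likelihood of the outcomes is a product of polynomials of degree at most $K$ in the separate $U_b$. Its expectation is the same under both priors.

The means of any $[0,1]$-valued estimator under the two priors therefore differ by $o(1)$. Its maximal expected error is at least $\delta\Delta/2-o(1)$. ∎
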